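\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Simpler Proof of the $3/2$-Approximation\\ for Graphic Multi-Depot TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlmeier, Luqu\'e, Pabst and Vargas Koch \cite{DLPV} proved that Graphic
Multi-Depot TSP has a polynomial-time $3/2$-approximation for any number of
depots. We reprove this by one short induction that deletes the edges an optimal
solution does not use. Once they are gone, the forest and its complement in the
optimum are two parity corrections, and we take the smaller. The auxiliary edge
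sets of the earlier proof, and the two lemmas of Xu and Rodrigues about them,
are not needed.

We also give short proofs of the other two theorems of \cite{DLPV}. On subcubic
graphs we obtain the ratio $4/3$ without removable pairings. For Graphic
Multi-Path TSP, our induction gives $27/14<1.9286$ in place of $1.9304$, with a
single candidate solution.
\end{abstract}

\section{Introduction}

Graphic TSP asks for a shortest closed walk through all vertices of an
unweighted graph. In the multi-depot version, several closed walks share this
task, and each must pass through a depot. We call the non-depot vertices
\emph{clients}. A multi-edge set is \emph{Eulerian} if all its degrees are even.

\medskip
\noindent\textsc{Graphic Multi-Depot TSP}
\begin{description}
\item[Input:] A connected graph $G=(V,E)$ and a non-empty set $D\subseteq V$ of
depots.
\item[Find:] A smallest multi-edge set that is \emph{feasible}, meaning that it
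is Eulerian and contains a path from every client to $D$.
\end{description}

The Christofides--Serdyukov algorithm \cite{Chr,Ser} takes a spanning tree $F$
and adds a minimum \emph{$\odd(F)$-join}, that is, a smallest multi-edge set
with the same odd-degree vertices as $F$. Half of an optimal tour pays for the
join. With several depots, the tree becomes a forest and this argument breaks
down, because the forest may have edges between different tours of the optimum.

In general metrics, the direct adaptation has ratio $2-1/|D|$ for $|D|\ge2$
\cite{XXR}. Xu and Rodrigues \cite{XR10} reached $3/2$ for a fixed number of
depots. Deppert, Kaul and Mnich \cite{DKM} reached $3/2$ on graphic instances in
time $2^{|D|}|V|^{O(1)}$. The first main result of Dahlmeier, Luqu\'e, Pabst and
Vargas Koch removes the exponential factor, and our purpose is to give a simpler
proof of it.

\begin{theorem}[{\cite[Theorem 1]{DLPV}}]\label{thm:main}
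Graphic Multi-Depot TSP can be approximated within $3/2$ in polynomial time.
\end{theorem}

The proof in \cite{DLPV} counts the pieces into which an optimum splits the
components of $G-D$, and shows that the forest saves one edge per piece. It then
builds an \emph{auxiliary edge set} of at most that size from two types of
edges. One lemma of Xu and Rodrigues \cite{XR17} shows that adding this set to
the optimum gives every component the right parity. A second \cite{XR10} derives
a bound on the join.

We keep the forest of \cite{DLPV}, and we owe to that paper the insight that
extra components can pay for extra join edges. However, we never have to compare
the forest with the components of the optimum. Our solution costs $n+k+|J|$,
where $n$ counts the clients, $k$ counts the components of $G-D$, and $J$ is the
join. The worst case of this cost over all edge sets $F$ of $G-D$ cannot
decrease when an edge is deleted. So we may assume that the optimum uses every
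edge of $G$, and then the obstacle above does not arise.

The two further theorems of \cite{DLPV} also have shorter proofs. The first
concerns \emph{subcubic} graphs, those of maximum degree at most three.

\begin{theorem}[{\cite[Theorem 2]{DLPV}}]\label{thm:subcubic}
On subcubic graphs, Graphic Multi-Depot TSP can be approximated within $4/3$ in
polynomial time.
\end{theorem}

As in \cite{DLPV}, we choose disjoint cycles of minimum weight, for weights
defined by a depth-first search, and then connect them to the depots. We obtain
the weights by counting each cycle at its highest vertex. This replaces the
removable pairing and the connectivity argument built on it.

The second theorem concerns walks with prescribed endpoints.

\medskip
\noindent\textsc{Graphic Multi-Path TSP}
\begin{description}
\item[Input:] A connected graph $G=(V,E)$ and source--sink pairs
$(s_1,t_1),\dots,(s_r,t_r)$, $r\ge1$.
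\item[Find:] One $s_i$--$t_i$ walk for each $i$, such that every vertex is
visited and the total length is minimum.
\end{description}

\begin{theorem}\label{thm:path}
Graphic Multi-Path TSP can be approximated within $27/14<1.9286$ in
deterministic polynomial time.
\end{theorem}

This implies the ratio $\frac{11e-10}{6e-6}\approx1.9303$ of
\cite[Theorem~3]{DLPV}. We choose one path per pair and make all their vertices
depots. The contraction, the second parity correction and the second candidate
solution of \cite{DLPV} are then unnecessary. The constant is not a record:
Alimi and Ruderer \cite{AR} obtain $1.8833$, even in general metrics, by a
longer primal--dual argument.

\subsection{Related Work}

For Multi-Depot TSP in general metrics, Zhao, Liu and Xiao \cite{ZLX} give a
polynomial-time $(1+1/\sqrt2)$-approximation. For Graphic TSP, M\"omke and
Svensson \cite{MS} introduced removable pairings and proved the ratio $4/3$ on
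subcubic graphs. On arbitrary graphs, the ratio $7/5$ of Seb\H{o} and Vygen
\cite{SV} was recently lowered to $89/64$ by Gupta, Sohrabi and Tun\c{c}el
\cite{GST}. Their objective, like ours in Section~\ref{sec:subcubic}, charges
reconnection costs at vertices of a depth-first search tree.

\section{A $3/2$-Approximation by Deleting Unused Edges}\label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}. The only
outside result it uses is that a minimum $\odd(F)$-join can be computed in
polynomial time \cite{EJ}.

Sizes, sums and differences of multi-edge sets count multiplicities. We write
$n=|V\setminus D|$, and $\OPT$ denotes an optimal solution. For a multi-edge set
$H$, let $H_{dd}$ consist of its edges with both ends in $D$.

\subsection{Description of the Algorithm}\label{sec:alg}

Let $k$ be the number of components of $G-D$.
\begin{enumerate}
\item Let $F$ consist of one spanning tree of each component of $G-D$.
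\item Add a minimum $\odd(F)$-join $J$ in $G$.
\item For each component of $G-D$, add two copies of an edge from it to a depot.
\end{enumerate}
The edges in step~3 exist because $G$ is connected. The output $\ALG$ is
feasible, and
\begin{equation}\label{eq:cost}
|\ALG|=(n-k)+|J|+2k=n+k+|J|.
\end{equation}

\subsection{Analysis}

\begin{lemma}\label{lem:main}
Let $H$ be a feasible multi-edge set in a graph $G$, not necessarily connected,
and let $G-D$ have $k$ components. For every set $F$ of edges of $G-D$, there is
an $\odd(F)$-join $J$ in $G$ with
\[
n+k+|J|\le\tfrac32|H|-|H_{dd}|.
\]
\end{lemma}

\begin{proof}
We use induction on the number of edges of $G$ that $H$ does not use.

Suppose there are none. Then $H$ has at least $n-k$ edges inside $G-D$. It also
has at least two edges from each component of $G-D$ to $D$, as their number is
positive and even. Hence $n+k\le|H|-|H_{dd}|$. Since $H$ is Eulerian and
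contains $F$, both $F$ and $H-F$ are $\odd(F)$-joins. The smaller has at most
$|H|/2$ edges.

Now let $e$ be an unused edge, so that $H$ is feasible in $G-e$.
\begin{itemize}
\item If $e\notin F$, apply induction to $G-e$. Deleting $e$ does not
decrease $k$.
\item If $e\in F$ lies on a cycle $C$ of $G-D$, replace $F$ by the symmetric
difference $F\triangle C$. It has the same odd-degree vertices and avoids $e$,
so the first case applies.
\item If $e\in F$ is a bridge of $G-D$, deleting it raises $k$ by one. Induction
in $G-e$ gives an $\odd(F-e)$-join $J'$ with
$n+(k+1)+|J'|\le\frac32|H|-|H_{dd}|$. Take $J=J'+e$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm runs in polynomial time and its join is minimum. So
\eqref{eq:cost} and Lemma~\ref{lem:main} with $H=\OPT$ give
$|\ALG|\le\frac32|\OPT|$.
\end{proof}

The proof also covers the original algorithm of \cite{DLPV}. That algorithm adds
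a set $R$ of $k$ single depot edges to $F$ and then a minimum $\odd(F+R)$-join.
Since $J+R$ is such a join, its cost is at most \eqref{eq:cost}.

\section{A $4/3$-Approximation on Subcubic Graphs}\label{sec:subcubic}

We now prove Theorem~\ref{thm:subcubic}. Let $G$ be subcubic, and keep the
notation $n$ and $k$. For a multi-edge set $H$, let $H_{nn}$ and $H_{nd}$ denote
its client--client and client--depot edges.

\subsection{Even Covers and Their Cycles}

An \emph{even cover} is an Eulerian set $S\subseteq E$. As $G$ is subcubic, $S$
is a union of vertex-disjoint cycles. Let $\cyc(S)$ count those that contain no
depot. The next lemma is the multi-depot form of \cite[Observation~5]{DvKM}; see
also \cite{DLPV}.

\begin{lemma}\label{lem:complete}
An even cover $S$ can be extended in polynomial time to a feasible solution of
size $2n-|S_{nn}|+|S_{dd}|+2\cyc(S)$.
\end{lemma}

\begin{proof}
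Start with $(V,S)$. While some component has no depot, add two copies of an edge
of $G$ leaving it. Each step lowers the number of depot-free components by one.
Initially these are $\cyc(S)$ cycles and, by counting degrees,
$n-|S_{nn}|-\frac12|S_{nd}|$ isolated clients. Adding twice their number to
$|S|$ gives the formula.
\end{proof}

To bound $\cyc(S)$ linearly, run a depth-first search in each component of
$G-D$, rooted at a neighbour of a depot. Let $p(v)$ be the edge from a client
$v$ to its parent, or an edge to a depot if $v$ is a root. Every edge of $G-D$
joins a vertex to one of its ancestors. Let $W$ be the set of upper ends of the
non-tree edges of $G-D$, so that
\begin{equation}\label{eq:W}
|W|\le|E_{nn}|-n+k.
\end{equation}
Write $\delta(U)$ for the set of edges leaving $U$, and
$x(A)=\sum_{e\in A}x_e$. For $x\in\mathbb R^E$, define
\[
f(x)=2n-x(E_{nn})+x(E_{dd})
+\sum_{v\in W}\Bigl(x\bigl(\delta(v)\setminus\{p(v)\}\bigr)-x_{p(v)}\Bigr).
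\]

\begin{lemma}\label{lem:cycles}
The solution of Lemma~\ref{lem:complete} has size at most $f(\chi^S)$, where
$\chi^S$ is the incidence vector of $S$.
\end{lemma}

\begin{proof}
At $\chi^S$, the term of $v\in W$ is $2$ if $S$ passes through $v$ without using
$p(v)$, and $0$ otherwise. It suffices to find such a vertex on every depot-free
cycle $C$ of $S$.

Let $v$ be a vertex of $C$ of least depth. Its neighbours on $C$ are descendants
of $v$, so $C$ meets the subtree $U$ of some child of $v$. At least two edges of
$C$ leave $U$. They end at $v$ or above it, and hence at $v$. Neither is $p(v)$,
and at most one is a tree edge, so $v\in W$.
\end{proof}

The algorithm finds an even cover minimizing $f(\chi^S)$ and extends it by
Lemma~\ref{lem:complete}. We use the following classical result, the case
$T=\emptyset$ of the theory of $T$-joins.

\begin{proposition}[{\cite{EJ}; see \cite[Chapter 29]{Sch}}]\label{prop:EJ}
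In any graph, the convex hull of the incidence vectors of Eulerian edge sets
consists of all $x\in[0,1]^E$ such that
\[
x(A)-x(\delta(U)\setminus A)\le|A|-1
\qquad\text{for all $U\subseteq V$ and $A\subseteq\delta(U)$ with $|A|$ odd.}
\]
For arbitrary rational weights, an Eulerian edge set of minimum weight can be
found in polynomial time.
\end{proposition}

\subsection{Existence of a Cheap Even Cover}

The graph $K$ below and the count of its bridges are adapted from \cite{DLPV}.
The uniform value $2/3$ goes back to \cite{MS}, in the complementary form $1/3$.

\begin{lemma}\label{lem:cheap}
Some even cover $S$ satisfies $f(\chi^S)\le\frac43|\OPT|$.
\end{lemma}

\begin{proof}
Let $O$ be the set of edges of odd multiplicity in $\OPT$, and let
$K=(V,E_{nn}\cup O)$. Put $x_e=\frac23$ if $e$ lies on a cycle of $K$, and
$x_e=0$ otherwise. The inequalities of Proposition~\ref{prop:EJ} hold for
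$|A|\ge3$ because $\frac23|A|\le|A|-1$. They hold for $|A|=1$ because no cycle
crosses a cut exactly once. As $f$ is affine, it suffices to bound $f(x)$.

Let $b$ be the number of bridges of $K$ in $E_{nn}$. The term of $v\in W$ is at
most $\frac43-x_{p(v)}$. We have $x_{p(v)}=\frac23$ except at no more than $k$
roots and $b$ other vertices. By \eqref{eq:W},
\begin{align*}
f(x)&\le2n-\tfrac23(|E_{nn}|-b)+\tfrac23|\OPT_{dd}|+\tfrac23(|W|+k+b)\\
&\le\tfrac43(n+k+b)+\tfrac23|\OPT_{dd}|.
\end{align*}

It remains to show that $n+k+b\le|\OPT|-|\OPT_{dd}|$. The set $O$ is Eulerian,
so it contains no bridge of $K$. Thus each of the $b$ bridges is used by $\OPT$
at least twice or not at all. Say $b_0$ are unused. They are also bridges of
$G-D$, so $(V\setminus D,\OPT_{nn})$ has $c\ge k+b_0$ components. Now
$\OPT_{nn}$ has at least $n-c$ distinct edges and $b-b_0$ further copies, and
each of the $c$ components is left by at least two edges of $\OPT_{nd}$. The
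total is at least $n+c+b-b_0\ge n+k+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
The running time is polynomial by Proposition~\ref{prop:EJ} and
Lemma~\ref{lem:complete}. Lemmas~\ref{lem:cycles} and~\ref{lem:cheap} give the
ratio.
\end{proof}

\section{A $27/14$-Approximation for Graphic Multi-Path TSP}

We finally prove Theorem~\ref{thm:path}. Here $\OPT$ is the multi-edge set of an
optimal family of walks.

\subsection{Choosing Paths}

The sampling below and its derandomization are due to Alimi, Dahlmeier, M\"omke,
Pabst and Vargas Koch \cite{ADMPV}. Versions of the convexity estimate appear in
\cite{DLPV,AR}.

\begin{lemma}\label{lem:paths}
In polynomial time, one can find an $s_i$--$t_i$ path $P_i$ for every $i$ such
that $n+\frac58|P|\le|\OPT|$. Here $P=P_1+\dots+P_r$, and $n$ is the number of
vertices on no $P_i$.
\end{lemma}

\begin{proof}
Replace each edge by two opposite arcs. Consider the linear program whose
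variables form a nonnegative $s_i$--$t_i$ flow of value one for each $i$ (a
circulation if $s_i=t_i$). Let $z_v$ be the total flow leaving $v$. Require
$z_v\ge1$ whenever $v$ is not a sink, and minimize $\sum_vz_v$. The optimal
walks give a feasible point, so an optimal point has $\sum_vz_v\le|\OPT|$.

Decompose each flow into cycles and polynomially many $s_i$--$t_i$ paths of
total weight one, using the trivial path if $s_i=t_i$. Draw the $P_i$
independently according to these weights. Let $y_v\le z_v$ be the expected
number of paths leaving $v$, and let $q_v$ be the probability that no path
contains $v$. We claim that $q_v+\frac58y_v\le z_v$.

For a sink this is clear, as $q_v=0$. For any other vertex, independence and
$1-a\le e^{-a}$ give $q_v\le e^{-y_v}$. Moreover,
\[
e^{-y}+\tfrac58y\le\max\{1,y\}\qquad\text{for all }y\ge0.
\]
This holds at $y=0$, for $y\ge1$ because $e^{-1}\le\frac38$, and in between by
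convexity. The claim follows, and summing over $v$ gives
$\mathbb E[n+\frac58|P|]\le|\OPT|$.

Now fix the paths one at a time, always minimizing the conditional expectation
of $n+\frac58|P|$. This expectation is computable in polynomial time, since the
probability of missing a vertex is a product over the pairs.
\end{proof}

\subsection{Reconnection}

Take the paths of Lemma~\ref{lem:paths} and let $D$ be the set of all their
vertices, so that there are $n$ clients. Run the algorithm of
Section~\ref{sec:alg} on $(G,D)$, and call its output $M$. Each component of $M$
meets some $P_i$, so its Euler tour can be spliced into that path. The resulting
walks visit every vertex and have total length $L=|P|+|M|$. As in \cite{AR}, we
balance two bounds that depend on $|P|$ in opposite ways.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The forest $F$ is itself an $\odd(F)$-join. Hence $|J|\le n-k$, and $|M|\le2n$
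by \eqref{eq:cost}. Lemma~\ref{lem:paths} gives
\begin{equation}\label{eq:first}
L\le|P|+2n\le2|\OPT|-\tfrac14|P|.
\end{equation}
Next, $P_i$ and the $i$th optimal walk together form a closed walk through a
depot. So $H=\OPT+P$ is feasible for $(G,D)$, and $|H_{dd}|\ge|P|$. By
\eqref{eq:cost} and Lemma~\ref{lem:main},
\begin{equation}\label{eq:second}
L\le|P|+\tfrac32|H|-|H_{dd}|\le\tfrac32|\OPT|+\tfrac32|P|.
\end{equation}
Six times \eqref{eq:first} plus \eqref{eq:second} gives
$7L\le\frac{27}{2}|\OPT|$.
\end{proof}

\section*{Acknowledgment of Usage of AI}
The proofs and the text of this paper were produced by Claude, an AI model,
building on the cited work.

\end{document}
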